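\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{propo}{Proposition}[subsection]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\type}{\operatorname{type}}

\begin{document}
\title{Counting curves on surfaces by genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We refine by genus Turaev's count of self-transversal filling curves. The refinement is asymptotic, is uniform in the multiplicities of the crossings, and allows the number of faces to grow as a power of the size of the curve. We also count exactly the generic curves with one face. This proves a conjecture of Mondal.
\end{abstract}
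\maketitle

\section{Introduction}

Since Gauss, a closed curve has been recorded by listing its crossings in the order in which they are met. With suitable signs added, such lists are easy to count. It is much harder to count those that belong to a given surface.

Turaev \cite{tu} solved the first problem for crossings of arbitrary multiplicity. Let $K=(k_1,k_2,\dots)$ be a finite sequence of non-negative integers and $n(K)=\sum_m mk_m$. Let $\mathcal C_{str}(K)$ be the set of homeomorphism classes of self-transversal filling curves with $k_1$ corners and $k_m$ crossings of multiplicity $m$ for each $m\geq2$. His formula is
\begin{equation}\label{tur}
\sum_{f\in\mathcal C_{str}(K)}\frac1{|\Aut(f)|}=Z(K),\qquad
Z(K)=(n(K)-1)!\prod_{m\geq1}\frac1{k_m!}\Bigl(\frac{2^{m-1}}m\Bigr)^{k_m}.
\end{equation}
The sum includes surfaces of all genera.

Earlier work on the genus concerns generic curves, those with only double crossings. Linial and Nowik \cite{ln} proved that the mean genus for $k$ crossings is $k/2-\Theta(\log k)$. Chmutov and Pittel \cite{cp1} pointed out that no analogue of the Harer--Zagier formula is known here. Coquereaux and Zuber \cite{cz} computed tables for small $k$. More is known when any number of components is allowed, because the characters of the symmetric group then apply, see Gamburd \cite{ga} and Chmutov and Pittel \cite{cp2}. In this way Mondal \cite{mo} recently found the asymptotic number of systems of curves with one face. The case of a single curve is Conjecture D of that paper.

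Our main result describes how the sum (\ref{tur}) is distributed among the genera. Let $\mathcal C_{str}(K,g)\subset\mathcal C_{str}(K)$ consist of the curves on a surface of genus $g$. Set
\[
N=2\sum_{m\geq2}mk_m,\qquad r=2-2g+\sum_{m\geq2}(m-1)k_m,
\]
so that $r$ is the number of faces. Let $s(N,r)$ be the number of permutations of $N$ letters with $r$ cycles. We prove that for fixed $\varepsilon\in(0,1/4)$,
\begin{equation}\label{main}
\sum_{f\in\mathcal C_{str}(K,g)}\frac1{|\Aut(f)|}
=\bigl(2+O(N^{-\varepsilon/8})\bigr)\,\frac{s(N,r)}{N!}\,Z(K)
\end{equation}
uniformly over all $K$ and all $g$ with $1\leq r\leq N^{1/4-\varepsilon}$. The same holds without the weights. A typical curve has about $\log N$ faces, so this range contains almost all curves and reaches far into the tail. We also find the joint distribution of the degrees of the faces. In particular, the genus of a random curve is asymptotically normal, and the mean studied in \cite{ln} equals
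\[
\frac k2+1-\frac{\log(4k)+\gamma}2+o(1),
\]
where $\gamma$ is Euler's constant.

For generic curves with one face we obtain an exact answer. These curves have $2g-1$ crossings, the least possible number in genus $g$. Their number is
\begin{equation}\label{ag}
a_g=\frac{(4g-3)!\,(g-1)!}{2\,(3g-1)!}\sum_{i=0}^g(-1)^{g-i}\binom{2g-2+i}i .
\end{equation}
If the direction of the curve is forgotten, their number is
\begin{equation}\label{bg}
b_g=\frac{a_g}2+2^{g-1}(g-1)\,a_{g/2},
\end{equation}
where the last term is omitted for odd $g$. This solves the single-curve problem of \cite{mo} and gives the asymptotics conjectured there.

We do not obtain a formula for every genus. Such a formula would include the enumeration of spherical curves. Formula \ref{main} is false for $g=0$, and we do not claim that the exponent $1/4$ is optimal, see Section \ref{range}.

To prove (\ref{main}), we first treat systems of curves by the character method of \cite{ga}, \cite{cp2}. The main work, in Sections 3--5, is to show that the condition of having one component is asymptotically independent of the faces. For one face and double crossings, Mondal identified this independence as the missing step. Our proof uses gradual exposure of a random curve, as in \cite{ln}, and switchings, a standard tool for random regular graphs \cite{wo}. Formulas \ref{ag} and \ref{bg} are proved separately in Section 6. We start from the intersection form, which is used in \cite{tu} to compute the genus, and sum its determinant over all curves.

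All surfaces and their homeomorphisms are oriented. In Sections 2--5, the number $\varepsilon\in(0,1/4)$ is fixed and $N$ is large. The positive constants $c,C$ and those implied by $O$ depend only on $\varepsilon$.

\section{Charts, faces, and strands}

\subsection{Curves and charts}\label{charts}
We recall what we need from \cite[Sections 2--7 and 9.1]{tu}. A curve is a tame map of the oriented circle to a surface, with finitely many marked simple points called corners. It is \emph{self-transversal} if any two branches at a crossing are transversal. It is \emph{filling} if the surface is closed and connected and the complementary regions, or \emph{faces}, are disks. A \emph{pointed} curve has a base point away from the crossings and corners. The group $\Aut(f)$ of isotopy classes of automorphisms of a filling curve is cyclic, and $f\in\mathcal C_{str}(K)$ gives $n(K)/|\Aut(f)|$ pointed curves.

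Thus the ratio of the sums in (\ref{main}) and (\ref{tur}) is the probability that a uniformly random pointed curve has genus $g$. Forgetting the corners preserves the genus, and is $\binom{n(K)}{k_1}$-to-one on pointed curves. We therefore assume that $k_1=0$ and put $n=n(K)=N/2$.

The elements of $\overline n=\{\pm1,\dots,\pm n\}$ are called \emph{flags}. Let $W_n$ be the group of permutations of $\overline n$ commuting with negation. Pointed curves correspond bijectively to their \emph{charts}. These are the $t\in W_n$ that have $k_m$ cycles of length $2m$ for every $m$, each cycle being invariant under negation. They form one conjugacy class of $W_n$. Since $k_1=0$, we have $tx\neq\pm x$ and $t^2x\neq x$ for all $x$.

Let $\theta_0$ be the involution exchanging $i$ and $-(i+1)$ for $1\leq i<n$, and $n$ and $-1$. The faces correspond to the cycles of $t\theta_0$, and the length of a cycle is the degree of the face. The group $\Aut(f)$ consists of the powers of the circular permutation $\pm i\mapsto\pm(i+1)$ that commute with $t$.

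\subsection{Degrees of faces}
Let $\mathcal P_r$ be the set of partitions of $N$ into $r$ parts. For a set $\mathcal E$ of partitions, let $U(\mathcal E)$ be the proportion of permutations in $S_N$ with cycle type in $\mathcal E$. Put $u_r=U(\mathcal P_r)=s(N,r)/N!$. Call $r\geq1$ \emph{admissible} if $r\equiv\sum(m-1)k_m \pmod 2$. From now on, $t$ is a uniformly random chart with the given $K$.

\begin{theor}\label{faces}
For every admissible $r\leq N^{1/4-\varepsilon}$ and every $\mathcal E\subset\mathcal P_r$,
\[
\PP(\type(t\theta_0)\in\mathcal E)=2U(\mathcal E)+O(N^{-\varepsilon/8}u_r).
\]
\end{theor}

The proof is completed in Section \ref{proof}. Note that $Nu_r$ is the elementary symmetric function of degree $r-1$ in $1,1/2,\dots,1/(N-1)$. If $r\leq N/3$, then after removal of any $r-1$ of these numbers the rest have sum between $1$ and $1+\log N$. Hence, for such $r$,
\begin{equation}\label{ratio}
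u_r\leq r\,u_{r+1}\leq(1+\log N)\,u_r,\qquad u_r\geq N^{-r}.
\end{equation}

\subsection{Strands}\label{strands}
Let $\theta$ be a uniformly random fixed-point-free involution of $\overline n$, independent of $t$, and put $\varphi=t\theta$. The pair $(t,\theta)$ describes a system of curves. By comparison of signs, the number of cycles of $\varphi$ is admissible.

A \emph{site} is a pair $[x]=\{x,-x\}$. A \emph{strand} is an orbit of the group generated by $\theta$ and negation, and its \emph{length} is the number of its sites. The involutions with one strand are the $W_n$-conjugates of $\theta_0$. So, given that there is one strand, $\type(\varphi)$ is distributed as $\type(t\theta_0)$.

Put $\psi(x)=\theta(-x)$ and let $1\leq\ell<n$. A flag $x$ on a strand of length $>\ell$ determines four distinct flags
\[
x_1=x,\qquad x_2=\theta x,\qquad x_3=\theta\psi^\ell x,\qquad x_4=\psi^\ell x .
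\]
They can be paired in two other ways, which give the involutions
\[
\theta'_x=\theta\,(x_1\,x_4)(x_2\,x_3),\qquad\theta''_x=\theta\,(x_1\,x_3)(x_2\,x_4).
\]
We call $\theta$ \emph{good} if at most $\sqrt N$ sites lie on strands of length $\leq2$.

\begin{lemma}\label{hazard}
Let $x$ be a uniformly random flag, independent of $(t,\theta)$, and let $L$ be the length of its strand.

(i) $\PP(L>\ell)=2(n-\ell)\,\PP(L=\ell)$ and $\PP(L>\ell)\geq(n-\ell)/n$.

(ii) Given $L>\ell$, the pair $(t,\theta'_x)$ is distributed as $(t,\theta)$ given $L=\ell$, and the pair $(t,\theta''_x)$ is distributed as $(t,\theta)$ given $L>\ell$.

(iii) The involution $\theta$ is good with probability at least $1-e^{-\sqrt N}$.
\end{lemma}

\begin{proof}
Fix $x$. The path $x,-x,\psi x,-\psi x,\dots,-\psi^{\ell-1}x=x_3$ runs through $\ell$ sites, and $\theta'_x$ joins its ends. To recover $\theta$ from $\theta'_x$, one chooses $x_2$ freely among the $2(n-\ell)$ flags outside this path. The map $\theta\mapsto\theta''_x$ preserves the path and is an involution of the set $\{L>\ell\}$. This gives (ii) and the equality in (i). Consequently
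\[
\PP(L>\ell)=\prod_{j=1}^\ell\frac{2(n-j)}{2(n-j)+1}\geq\prod_{j=1}^\ell\frac{n-j}{n-j+1}=\frac{n-\ell}n.
\]
There are $n$ possible strands of length 1 and fewer than $n^2$ of length 2. Put $q=\lceil\sqrt N/2\rceil$. Any $e\leq2q$ prescribed disjoint transpositions occur in $\theta$ with probability at most $n^{-e}$. So the probability of having $q$ strands of length $\leq 2$ is at most $2^q/q!\leq e^{-\sqrt N}$.
\end{proof}

\subsection{Systems of curves}

\begin{lemma}\label{char}
For every admissible $r\leq2N^{1/4-\varepsilon}$ and every $\lambda\in\mathcal P_r$,
\[
\PP(\type(\varphi)=\lambda)=(2+O(N^{-\varepsilon/3}))\,U(\{\lambda\}).
\]
\end{lemma}

\begin{proof}
By the Frobenius formula, the ratio of this probability to $U(\{\lambda\})$ is
\[
\sum_{\mu\vdash N}\chi^\mu(t)\chi^\mu(\theta)\chi^\mu(\lambda)/d_\mu ,
\]
where $d_\mu$ is the degree of the irreducible character $\chi^\mu$. The trivial and sign characters contribute 2.

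Larsen and Shalev \cite{ls} proved that, for fixed $m$, we have $|\chi^\mu(\sigma)|\leq d_\mu^{1/m+o(1)}$ as $N\to\infty$, uniformly over all $\mu$ and all $\sigma\in S_N$ without cycles shorter than $m$. We use $m=4$ for $t$ and $m=2$ for $\theta$. Each remaining term is then at most $d_\mu^{-\alpha}|\chi^\mu(\lambda)|$ in absolute value, where $\alpha=1/4-\varepsilon/2$. By transposition, it suffices to consider diagrams $\mu$ whose first row is at least as long as the first column. Let $\nu$ be the diagram below the first row and $j=N-\mu_1\geq1$ its size. Put $j_0=r\log^2N$.

We have $d_\mu\geq\binom{\mu_1}i$ for $i\leq\min(j,\mu_1)$. Indeed, take a subdiagram consisting of the first row and $i$ other boxes, and begin the first row with $1,\dots,i$. The set of entries of the other $i$ boxes can then be chosen freely.

Suppose $j\leq j_0$. By the Murnaghan--Nakayama rule, $|\chi^\mu(\lambda)|$ is at most the number of border strip tableaux of shape $\mu$ and type $\lambda$. Such a tableau is determined by its restriction to $\nu$, which is a weakly increasing filling by $1,\dots,r$. This filling is determined by a standard tableau of shape $\nu$ and a multiset of entries. Hence
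\[
|\chi^\mu(\lambda)|\leq d_\nu\binom{r+j-1}j\leq\frac{(2j_0)^j}{\sqrt{j!}}\leq\Bigl(\frac{4j_0}{\sqrt j}\Bigr)^j .
\]
Also $d_\mu\geq(N/2j)^j$, and there are at most $2^j$ diagrams $\nu$. The total contribution is at most $\sum_{j\geq1}(16j_0N^{-\alpha})^j=O(N^{-\varepsilon/3})$.

Suppose $j>j_0$. Then $d_\mu\geq e^{cj}$. For $\mu_1\geq N/10$ this follows by taking $i=\lfloor j/20\rfloor$ above. Otherwise all hooks have length at most $N/5$, and $d_\mu\geq(5/e)^N$. A border strip of given size can be removed in at most $N$ ways, so $|\chi^\mu(\lambda)|\leq N^r$. There are $e^{O(\sqrt j)}$ diagrams $\nu$. The contribution is $O(N^re^{-cj_0})=O(1/N)$.
\end{proof}

\section{Arcs and collisions}

In Sections 3 and 4 we fix a good $\theta$ and an integer $1\leq\ell<n$, so that only $t$ is random. Let $I$ be the set of flags on strands of length $>\ell$. Each of the four maps $x\mapsto x_i$ is a bijection of $I$.

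\subsection{Regular flags}
An \emph{arc} is a sequence of at most $\lceil\sqrt N\rceil$ distinct flags of the form $w,\varphi w,\varphi^2w,\dots$. A \emph{dissection} is a partition of $\overline n$ into at most $2\sqrt N$ arcs. Dissections exist whenever $\varphi$ has at most $\sqrt N$ cycles.

The \emph{companions} of a flag $y$ are $\theta y$, $-\theta y$ and $\theta(-\theta y)$. The \emph{gates} of $x\in I$ are $\varphi^{-3}x_3$, $\varphi^{-3}x_4$, $\varphi^2x_3$, $\varphi^2x_4$. Given a dissection, call $x\in I$ \emph{regular} if

(a) $x_1,\dots,x_4$ lie in four different arcs, and each of $x_3,x_4$ has at least three predecessors and three successors in its arc;

(b) none of these four arcs contains a companion of a gate of $x$.

Put $T=\sqrt N\log^2N$.

\begin{propo}\label{regular}
With probability at least $1-e^{-\sqrt N}$, for every dissection all but $CT$ flags of $I$ are regular.
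\end{propo}

This will follow from Lemmas \ref{few} and \ref{clean}.

\subsection{Exploration of an arc}
Fix a chart $t_0$ on a second copy of $\overline n$. Write $t=\beta t_0\beta^{-1}$, where $\beta$ is a uniformly random bijection from the second copy to the first, commuting with negation. Sites of the first copy are \emph{upper}, and those of the second are \emph{lower}. The map $\beta$ matches lower sites with upper sites, and the matched pairs are called \emph{links}.

Join the upper site $[x]$ to $[\theta x]$ and, for $x\in I$, to $[\psi^\ell x]$. Join the lower site $[y]$ to $[t_0y]$. Let $\rho$ be the distance in this graph, which does not depend on $\beta$. Adding the links as edges gives the \emph{full graph}. Both graphs have degrees at most 7.

A \emph{query} at a site reveals its link, with the values of $\beta$ on it. The \emph{exploration} of an arc $W=(w_1,\dots,w_l)$ from its first flag has two stages. In the first stage, we follow $\varphi=\beta t_0\beta^{-1}\theta$ and find successively the links at
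\begin{equation}\label{list}
[\theta w_1],\ [w_2],\ [\theta w_2],\ \dots,\ [w_l],\ [\theta w_l].
\end{equation}
The queries are made alternately at upper and lower sites. Each query after the first is made at $\rho$-distance at most 1 from the preceding answer.

In the second stage, we take in a fixed order all flags $z$ such that $\rho([z],[w_j])\leq3$ for some $j$. Following $\varphi$ and $\varphi^{-1}$ from $z$ in the same way, we find the two sequences of links at
\begin{equation}\label{side}
\begin{gathered}
{}[\theta z],\ [\varphi z],\ [\theta\varphi z],\ [\varphi^2z],\ [\theta\varphi^2z];\\
[z],\ [\theta\varphi^{-1}z],\ [\varphi^{-1}z],\ [\theta\varphi^{-2}z],\ [\varphi^{-2}z],\ [\theta\varphi^{-3}z].
\end{gathered}
\end{equation}

A link belongs to the stage in which it first occurs in this exploration. At that occurrence, the queried site is its \emph{tail} and the answer is its \emph{head}. The link is a \emph{collision} of $W$ if its head is within $\rho$-distance 20 of an end of a link that occurred earlier in this exploration, or lies on a strand of length $\leq2$. In particular, the heads of two non-collisions are at $\rho$-distance $>20$.

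\begin{lemma}\label{few}
With probability at least $1-e^{-\sqrt N}$, the arcs of every dissection have at most $T$ collisions in total.
\end{lemma}

\begin{proof}
Suppose that a dissection has more than $T$ collisions. The links explored for an arc lie within bounded distance of its flags in the full graph. So each link is explored for at most $C$ arcs.

Select each arc independently with probability $1/2$. Call a collision of a selected arc \emph{private} if that link is explored for no other selected arc. Each collision becomes private with probability at least $2^{-C}$. Hence some selection has at least $cT$ private collisions. One exploration makes $O(\sqrt N)$ queries, and all of them together make $O(N)$. We can therefore split the selection into $O(1)$ groups, each making at most $n/2$ queries. One group has at least $cT$ private collisions, with a smaller $c$.

A group is described by the first flags and the lengths of its arcs. There are $\exp O(\sqrt N\log N)$ such descriptions. Fix one and run the explorations in turn, stopping after $n/2$ queries. When a link is revealed for the first time in the whole run, its head is uniform among at least $n/2$ sites, given the past. Only $O(\sqrt N)$ of these make it a collision of the current exploration. So the number $S$ of collisions of this kind satisfies
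\[
\EE\, e^S\leq(1+C/\sqrt N)^n=\exp O(\sqrt N).
\]
Every private collision is counted by $S$. Markov's inequality and summation over the descriptions complete the proof.
\end{proof}

\subsection{Clean flags}
A first-stage link of $W$ is \emph{ordinary} if it is not a collision and its first occurrence in (\ref{list}) immediately follows the first occurrence of a non-collision. The \emph{critical} links are the other first-stage links, the last link in (\ref{list}), and the second-stage collisions.

In (\ref{list}), the first occurrence of a non-collision cannot be followed by a repeated link. Indeed, the next query is made at $\rho$-distance exactly 1 from its head. Thus a first-stage link that is not ordinary is the initial link, a collision, or the first new link after a collision.

Call $x\in W$ \emph{clean} if $[x]$ is at distance $>100$ in the full graph from all critical links of $W$. If $W$ has $q$ collisions, then all but $C(q+1)$ of its flags are clean. The first and last links in (\ref{list}) are critical, so no flag within distance 50 of a clean flag is an end of $W$.

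\begin{lemma}\label{clean}
Let $x\in W$ be clean, and let $z\neq x$ be a flag with $\rho([x],[z])\leq3$. Then $z\notin W$, and $W$ contains no companion of $\varphi^2z$ or $\varphi^{-3}z$.
\end{lemma}

\begin{proof}
We begin with two observations.

$(*)$ \emph{If two distinct ends of ordinary links are at $\rho$-distance at most $10$, then they are the head of one link and the tail of the next, at their first occurrences in (\ref{list}).} Indeed, each of the two sites is the head of a non-collision or the tail immediately following such a head. These heads are at distance at most 12, so they coincide.

$(**)$ \emph{If the links at $[y],[\theta y],[\varphi y],[\theta\varphi y]$ are ordinary, then $y\in W$ and $[y]$ is a head.} To see this, note that these sites lie on strands of length at least 3, on which $\theta$ joins two sites at most once. By $(*)$, we have $\{y,\theta y\}=\{w,\theta w\}$ and $\{\varphi y,\theta\varphi y\}=\{w',\theta w'\}$, where $w,w'\in W$, the sites $[w],[w']$ are heads, and $[\theta w],[\theta w']$ are tails. The lower ends of the links at $[\theta y]$ and $[\varphi y]$ are distinct and adjacent. So these links are consecutive, again by $(*)$. If the link at $[\theta y]$ comes first, then $[\theta y]$ is a tail and $y=w$, as required. Otherwise $\varphi y=\theta w'$, $\theta y=w$ and $w=\varphi w'$. This gives $\theta y=t\varphi y=t^2\theta y$, which is impossible.

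Suppose that $z\in W$. Then $(**)$ applies to both $x$ and $z$. The heads $[x],[z]$ coincide by $(*)$, and so do the following tails $[\theta x],[\theta z]$. As the strand has length at least 3, we get $x=z$. This proves the first claim.

We next show that if one of the sequences (\ref{side}) reaches a second-stage link, then all its later links belong to the second stage. None of its links is a collision, since $x$ is clean. It enters its first second-stage link at a site within $\rho$-distance 4 of an end of a first-stage link. This site must be the tail, so the sequence leaves through the head. The next site is at $\rho$-distance 1 from this head. It is therefore neither an end of a first-stage link nor the head of a non-collision. So it is again the tail of a second-stage link, and we continue by induction.

Suppose that $W$ contains a companion of $y=\varphi^2z$ or of $y=\varphi^{-3}z$. Then the link at $[\theta y]$ occurs in (\ref{list}). It is the last link of one of the sequences (\ref{side}), so all links of that sequence belong to the first stage. They are ordinary because $x$ is clean. By $(**)$, either $\varphi z\in W$ or $\varphi^{-2}z\in W$. These flags are far from the ends of $W$. Hence $z\in W$, a contradiction.
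\end{proof}

\begin{proof}[Proof of Proposition \ref{regular}]
On the event of Lemma \ref{few}, all but $CT$ flags are clean in their arcs. So for all but $CT$ flags $x\in I$, the flags $x_1,\dots,x_4$ and the four gates are clean. The sites $[x_i]$ are at mutual $\rho$-distance at most 3, so the first claim of Lemma \ref{clean} gives (a). Let $y$ be a gate in the arc of $x_s$, where $s\in\{3,4\}$. Its companions differ from $y$, as its strand has length at least 3. The first claim, applied to $y$, excludes them from this arc. The second claim, applied to $x_i$ and $z=x_s$, excludes them from the arc of $x_i$ for $i\neq s$. This gives (b).
\end{proof}

\section{Switchings}

\subsection{Comparison of the two pairings}
Fix $r\leq2N^{1/4-\varepsilon}$ and $\mathcal E\subset\mathcal P_r$. Put $\delta=N^{-\varepsilon/7}$ and
\[
X'=\card\{x\in I\mid\type(t\theta'_x)\in\mathcal E\},\qquad
X''=\card\{x\in I\mid\type(t\theta''_x)\in\mathcal E\}.
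\]

\begin{propo}\label{compare}
We have
\[
\EE|X'-X''|\leq C\delta\,\EE(X'+X'')+N^{1/2+\varepsilon}\,\PP(X'+X''>0)+N^2e^{-\sqrt N}.
\]
\end{propo}

The two pairings differ by the exchange of $x_3$ and $x_4$. We shall realize this exchange by a change of $t$ that respects a sparse family of arcs.

\subsection{Markings}
A \emph{frame} consists of a permutation $\pi$ of $\{1,\dots,N\}$ with at most $2\sqrt N$ cycles, each of the form $(p,p+1,\dots,q)$, and at most $2\sqrt N$ disjoint intervals, each contained in a cycle. A \emph{marking} of $t$ by this frame is an injection $\kappa$ from the union of the intervals to $\overline n$ such that $\kappa(p+1)=\varphi\kappa(p)$ whenever $p,p+1$ lie in one interval. There are $\exp O(\sqrt N\log N)$ frames, and each $t$ has at most $N^{2\sqrt N}$ markings by a given frame. Flags in the image of $\kappa$ are called \emph{marked}.

Fix a set $J\subset I$. A flag $x\in J$ is \emph{active} for $(t,\kappa)$ if

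(A) $x_i=\kappa(p_i)$ for $i=1,\dots,4$, the $p_i$ lie in four different intervals, and $p_s\pm3$ lie in the interval of $p_s$ for $s=3,4$;

(B) no companion of a gate of $x$ is marked;

(C) if $p$ lies in the interval of some $p_i$ and $|p-p_i|\leq6$, then $\kappa(p)$ is none of the flags $x'_1,\dots,x'_4$ with $x'\in J-\{x\}$.

For active $x$, set
\[
e(x)=\mathbf 1\{\type(\pi(p_1\,p_4)(p_2\,p_3))\in\mathcal E\}-\mathbf 1\{\type(\pi(p_1\,p_3)(p_2\,p_4))\in\mathcal E\}.
\]
Let $S=\sum e(x)$ and $V=\sum|e(x)|$, where the sums are over the active flags. Call $t$ \emph{exceptional for $J$} if $|S|>\delta V+T/\delta$ for some frame and some marking.

\begin{lemma}\label{except}
For each $J$, the probability that $t$ is exceptional is at most $e^{-\sqrt N}$.
\end{lemma}

\begin{proof}
Fix a frame. Let $x$ be active for $(t,\kappa)$, with gates
\[
y=\kappa(p_3-3),\quad y'=\kappa(p_4-3),\quad z=\kappa(p_3+2),\quad z'=\kappa(p_4+2).
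\]
The sites $[\theta y],[\theta y'],[\theta z],[\theta z']$ are distinct, since otherwise one gate would be a companion of another. Let $\tau\in W_n$ exchange $\pm\theta y$ with $\pm\theta y'$ and $\pm\theta z$ with $\pm\theta z'$. Then $\tilde t=\tau t\tau$ is a chart with the same $K$.

By (B), the permutation $\tau$ fixes all marked flags. It also fixes $\theta w$ for every marked $w$ other than these four gates. Hence $\tilde t\theta$ sends $y,y',z,z'$ to $\varphi y',\varphi y,\varphi z',\varphi z$, respectively. It agrees with $\varphi$ on every other marked $w$ for which $\varphi w$ is marked. So we obtain a marking $\tilde\kappa$ of $\tilde t$ by exchanging the values of $\kappa$ at $p_3+j$ and $p_4+j$ for $|j|\leq2$. We call $(t,\kappa)\mapsto(\tilde t,\tilde\kappa)$ the \emph{switching at $x$}.

The switching preserves the set of marked flags and the set of gates of $x$, and it exchanges $p_3$ and $p_4$. By (C), it changes neither the positions associated with any other $x'\in J$ nor, when $x'$ satisfies (A), the gates of $x'$. Therefore it preserves the set of active flags, changes the sign of $e(x)$, and preserves the other $e(x')$. Repeating it restores $(t,\kappa)$. By (C), different active flags have different gates. Their permutations $\tau$ have disjoint supports by (B), so their switchings commute.

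Thus the set of all pairs $(t,\kappa)$ splits into orbits of switchings. On each orbit $V$ is constant, and $S$ is distributed as a sum of $V$ independent uniform signs. Since $(\delta V+T/\delta)^2\geq4VT$, Hoeffding's inequality shows that $|S|>\delta V+T/\delta$ for a fraction at most $2e^{-2T}$ of all pairs. Multiplying by $N^{2\sqrt N}$ and by the number of frames gives the claim.
\end{proof}

\subsection{Proof of Proposition \ref{compare}}
Fix $t$ for which $X'+X''>0$ and the conclusion of Proposition \ref{regular} holds. Then $\varphi$ has at most $r+2$ cycles, and we can choose a dissection. Number the flags along the cycles of $\varphi$ so that the arcs become intervals, and let $\pi$ be $\varphi$ in this numbering.

Select each arc with probability $\delta$, and put each $x\in I$ in $J$ with probability $\delta$, all independently. The selected arcs define a frame and a marking. For this marking, $e(x)$ is precisely the contribution of the active flag $x$ to $X'-X''$.

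By (A), any $x\in I$ is active with probability at most $\delta^5$. A regular $x$ is active provided that $x\in J$, its four arcs are selected, and a bounded number of specified other arcs and flags are not selected. This has probability at least $\delta^5(1-C\delta)$. Writing $\EE_*$ for the mean over these choices, we obtain
\[
|\delta^{-5}\EE_*S-(X'-X'')|\leq C\delta(X'+X'')+CT,\qquad \EE_*V\leq\delta^5(X'+X'').
\]
Let $q(t)$ be the probability, over $J$, that $t$ is exceptional. Then $\EE_*|S|\leq\delta\,\EE_*V+T/\delta+Nq(t)$. Hence
\[
|X'-X''|\leq C\delta(X'+X'')+CT\delta^{-6}+N\delta^{-5}q(t).
\]
Here $CT\delta^{-6}\leq N^{1/2+\varepsilon}$. The distribution of $J$ does not depend on $t$, so $\EE\,q(t)\leq e^{-\sqrt N}$ by Lemma \ref{except}. The charts excluded by Proposition \ref{regular} contribute at most $Ne^{-\sqrt N}$. Averaging over $t$ completes the proof. \qed

\section{Counting curves of given genus}

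\subsection{Proof of Theorem \ref{faces}}\label{proof}
Let $\theta$ be random again, and let $L$ be as in Lemma \ref{hazard}. Put
\[
G_\ell(\mathcal E)=\PP(\type(\varphi)\in\mathcal E\mid L>\ell),\qquad
H_\ell(\mathcal E)=\PP(\type(\varphi)\in\mathcal E\mid L=\ell).
\]
Lemma \ref{char} evaluates $G_0$, and we need $G_{n-1}$. By Lemma \ref{hazard}(i),
\begin{equation}\label{step}
G_{\ell-1}-G_\ell=\frac{H_\ell-G_\ell}{2(n-\ell)+1}.
\end{equation}
Let $M(r)$ be the maximum of $G_\ell(\mathcal P_{r'})/u_{r'}$ over $0\leq\ell<n$ and $1\leq r'\leq r$. Lemmas \ref{char} and \ref{hazard}(i) give the crude bound $M(r)\leq3n$ for $r\leq2N^{1/4-\varepsilon}$.

Take such an $r$, a set $\mathcal E\subset\mathcal P_r$, and $1\leq\ell<n$. By Lemma \ref{hazard}(ii),
\[
\EE X'=N\,\PP(L>\ell)H_\ell(\mathcal E),\qquad\EE X''=N\,\PP(L>\ell)G_\ell(\mathcal E).
\]
If $X'+X''>0$, then some strand is longer than $\ell$, and $\varphi$ has $r-2$, $r$ or $r+2$ cycles. It follows that
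\[
\PP(X'+X''>0)\leq2\,\PP(L>\ell)\,M(r+2)\,(u_{r-2}+u_r+u_{r+2}),
\]
where $u_j=0$ for $j\leq0$. Indeed, for $\ell\geq n/2$ the random flag falls on the long strand with probability at least $1/2$. For $\ell<n/2$ we use $G_0$ and the bound $\PP(L>\ell)\geq1/2$. By (\ref{ratio}), the last factor is $O(N^{1/2-2\varepsilon}u_r)$.

Now average Proposition \ref{compare} over $\theta$, using Lemma \ref{hazard}(iii), and divide by $N\,\PP(L>\ell)\geq2$. Omitting $\mathcal E$ from the notation, we get
\[
|H_\ell-G_\ell|\leq C\delta(H_\ell+G_\ell)+CN^{-\varepsilon}M(r+2)u_r+N^2e^{-\sqrt N}.
\]
Since $G_\ell\leq M(r+2)u_r$ and $u_r\geq N^{-r}$, this implies $|H_\ell-G_\ell|\leq C\delta(1+M(r+2))u_r$. Summing (\ref{step}), and using $C\delta\log N\leq N^{-\varepsilon/8}$, we obtain
\begin{equation}\label{boot}
|G_\ell(\mathcal E)-G_0(\mathcal E)|\leq N^{-\varepsilon/8}(1+M(r+2))\,u_r\qquad(0\leq\ell<n).
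\end{equation}
Together with Lemma \ref{char}, this gives
\[
M(r)\leq4+N^{-\varepsilon/8}M(r+2)\qquad(r\leq2N^{1/4-\varepsilon}).
\]
Apply this inequality $\lceil8/\varepsilon\rceil$ times and then use the crude bound. The result is $M(r+2)=O(1)$ for $r\leq N^{1/4-\varepsilon}$. Now (\ref{boot}) with $\ell=n-1$ and Lemma \ref{char} prove the theorem. \qed

\subsection{The number of curves}

\begin{theor}\label{count}
Formula \ref{main} holds uniformly over all $K$ and $g$ with $1\leq r\leq N^{1/4-\varepsilon}$. It remains true with $\card(\mathcal C_{str}(K,g))$ on the left-hand side.
\end{theor}

\begin{proof}
The first claim follows from Section \ref{charts} and Theorem \ref{faces} with $\mathcal E=\mathcal P_r$.

Forgetting the corners embeds $\Aut(f)$ in the automorphism group of the resulting curve, which has order at most $n=N/2$. For the second claim it therefore suffices to show that a random chart without corners has a non-trivial automorphism with probability at most $e^{-cN}$. This is negligible compared with $u_r/N^2$.

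Let $\sigma\neq1$ be a power of the circular permutation; it fixes no site. Choose a flag $x$ such that the links at $[x]$ and $[\sigma x]$ have not yet been revealed. Reveal in turn the links at $[x]$, $[tx]$, $[\sigma tx]$ and $[\sigma x]$. If $t\sigma x=\sigma tx$, then either the second query has the answer $[\sigma x]$, or the last query is new and has a prescribed answer. We can make $\lfloor n/20\rfloor$ such tests, and each is passed with conditional probability at most $4/n$. Summation over $\sigma$ gives the required bound.
\end{proof}

\begin{corol}
Choose a pointed self-transversal filling curve with given $K$ uniformly at random, and disregard its corners. The partition formed by the degrees of its faces is within total variation distance $O(N^{-1/64})$ of the cycle type of a uniform permutation of $N$ letters of sign $(-1)^{\sum(m-1)k_m}$. As $N\to\infty$, its genus $g$ satisfies
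\[
\EE\,g=1+\frac12\Bigl(\sum_{m}(m-1)k_m-\log N-\gamma\Bigr)+o(1),
\]
and $2(g-\EE g)/\sqrt{\log N}$ tends in law to a standard normal variable.
\end{corol}

\begin{proof}
Let $F$ be the number of cycles of $\varphi$. By Schur--Weyl duality,
\[
\EE\,2^F=\sum_\mu(\mu_1-\mu_2+1)\chi^\mu(t)\chi^\mu(\theta)/d_\mu,
\]
where $\mu$ has at most two rows. By the Larsen--Shalev bound, this is at most $N^2$. So a single curve has more than $N^{1/8}$ faces with probability at most $N^32^{-N^{1/8}}$. The same bound holds for the cycles of a uniform permutation of given sign. For fewer faces, apply Theorem \ref{faces} with $\varepsilon=1/8$. Finally, the number of cycles of a uniform permutation of given sign has mean $\log N+\gamma+o(1)$ and is asymptotically normal with variance $\log N$; this is classical, cf.\ \cite[Section 3]{cp2}.
\end{proof}

\subsection{Remark}\label{range}
Some restriction on $r$ is necessary. For generic spherical curves with $k$ crossings we have $N=4k$ and $r=k+2$. The number $r!\,u_r$ is the coefficient of $z^N$ in $(-\log(1-z))^r$. By the standard saddle point estimate for large powers, the $k$-th root of $2u_rZ(K)$ tends to
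\[
4\min_{0<z<1}\frac{-\log(1-z)}{z^4}=14.0\ldots
\]
But the growth rate of all 4-valent planar maps is only 12, see \cite{tut}. We do not know the largest range of $r$ in which (\ref{main}) holds.

\section{Curves with one face}

\subsection{The exact count}
In this section a curve is generic, has no corners, and has $k=2g-1$ crossings, where $g\geq1$. Such a filling curve has genus $g$ if and only if it has one face.

\begin{theor}\label{one}
The number of homeomorphism classes of generic filling curves of genus $g$ with one face is given by (\ref{ag}). Up to reversal of the curve, their number is given by (\ref{bg}).
\end{theor}

For $g=2,3,4,5$, the formulas give
\[
a_g=2,\ 216,\ 69264,\ 45043200,\qquad b_g=1,\ 108,\ 34680,\ 22521600,
\]
in agreement with the tables of \cite{cz}. By \cite[Theorem A]{mo}, for $g\geq2$ the number $b_g$ counts the mapping class group orbits of minimally intersecting filling curves. The next statement is Conjecture D of \cite{mo}.

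\begin{corol}
As $g\to\infty$, we have $b_g\sim\dfrac{16^g\,(2g)!}{256\sqrt{2\pi}\,g^{7/2}}$.
\end{corol}

\begin{proof}
The sum in (\ref{ag}) is asymptotic to $\frac34\binom{3g-2}g$. So $a_g\sim(4g-3)!/(4g\,(2g-1)!)$, as also follows from Theorem \ref{count} with $r=1$. The last term of (\ref{bg}) is negligible, and Stirling's formula gives the claim.
\end{proof}

The rest of the section proves Theorem \ref{one}.

\subsection{The intersection form}
A pointed curve is specified by a partition of $\{1,\dots,2k\}$ into pairs $p<q$, with a sign $s_{pq}=\pm1$ for each pair. The sign is the orientation of the branches $p,q$ at their crossing. The base point and the crossings are the vertices of a graph $\Gamma$, whose edges we number $0,\dots,2k$ along the curve. For a 1-chain $(x_0,\dots,x_{2k})$, put
\[
d_p=x_p-x_{p-1},\qquad m_p=(x_p+x_{p-1})/2 .
\]
The $k$ forms $d_p+d_q$ are, up to sign, the coefficients of the boundary at the crossings. As $\Gamma$ is connected, they define a surjection $\ZZ^{2k+1}\to\ZZ^k$ with kernel $H_1(\Gamma)$.

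To intersect cycles $x$ and $y$, push $y$ onto a parallel copy of the curve. The two choices of side give
\[
x\cdot y=\sum s_{pq}(x_{p-1}y_{q-1}-x_qy_p)=\sum s_{pq}(x_py_q-x_{q-1}y_{p-1}).
\]
Averaging and using $d_q=-d_p$, we find that the intersection form is the restriction of $\sum s_{pq}\,m_p\wedge m_q$ to $H_1(\Gamma)$. If there is one face, $H_1(\Gamma)$ is the homology of the surface, and the form is unimodular. Otherwise the boundary of a face is a non-zero element of its radical. So its Pfaffian is $\pm1$ in the first case and $0$ in the second.

Regard the $x_i$ as generators of an exterior algebra. The forms $d_p+d_q$ extend to a basis of the lattice of integral linear forms. So, up to sign, the Pfaffian is the top coefficient of $\prod(d_p+d_q)(1+s_{pq}m_pm_q)$. To square it, multiply by the same expression in new generators $x'_i$. Reordering the factors produces a sign depending only on $k$. Put $D_p=d_pd'_p$ and $M_p=m_pm'_p$. After summation over $s_{pq}$, each pair contributes
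\[
2\,(D_p+D_q+d_pd'_q+d_qd'_p)(1-M_pM_q).
\]
By degree, a term of top degree contains exactly $g$ factors $M_pM_q$. Hence the number of pointed curves with one face is $2^k4^{-g}|R|=|R|/2$, where $R$ is the coefficient of $\prod_i x_ix'_i$ in
\begin{equation}\label{pairs}
\sum_{\text{pairings}}\ \prod_{\{p,q\}}(D_p+D_q+d_pd'_q+d_qd'_p)(1+4M_pM_q).
\end{equation}

\subsection{A transfer operator}
Introduce even variables $A,B,P,Q$ and odd variables $\eta,\eta',\zeta,\zeta'$. The latter anticommute with each other and with the $x_i,x'_i$. Define a Gaussian expectation by
\[
\langle A^iB^iP^lQ^l(\eta\eta')^a(\zeta\zeta')^b\rangle=(-1)^{a+b}\,i!\,l!\qquad(a,b\in\{0,1\}),
\]
all other monomials in these variables having expectation 0. Put
\[
Y_p=AD_p+B+PD_pM_p+4QM_p+\eta d_p+\eta'd'_p+2(\zeta d_p+\zeta'd'_p)M_p .
\]
The $Y_p$ are even, and $\langle Y_pY_q\rangle$ is the factor in (\ref{pairs}). By Wick's formula, the sum (\ref{pairs}) equals $\langle Y_1\cdots Y_{2k}\rangle$.

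Let $\mathcal T$ send $h(x_{p-1},x'_{p-1})$ to the coefficient of $x_{p-1}x'_{p-1}$ in $Y_ph$, which is a function of $x_p,x'_p$. Dropping the indices, we compute
\begin{align*}
\mathcal T(1)&=A+Q+Pxx'+\zeta x+\zeta'x',&\mathcal T(x)&=(A-Q)x+\eta'+\zeta'xx',\\
\mathcal T(xx')&=B+(A+Q)xx'+\eta x+\eta'x',&\mathcal T(x')&=(A-Q)x'-\eta-\zeta xx'.
\end{align*}
Then $R$ is the expectation of the coefficient of $xx'$ in $\mathcal T^{2k}(1)$.

Put $u=1-A-Q$, $v=1-A+Q$ and $G=\zeta\eta'-\zeta'\eta$. Note that $G^2=-2\eta\eta'\zeta\zeta'$ and $G\eta\eta'=G\zeta\zeta'=0$. We solve $(1-\mathcal T)h=1$ in formal power series. Eliminating the coefficients of $x$ and $x'$, we get the following equations for the coefficients $h_0,h_2$ of $1$ and $xx'$:
\[
(u-G/v)h_0-(B+2\eta\eta'/v)h_2=1,\qquad(u-G/v)h_2=(P+2\zeta\zeta'/v)h_0 .
\]
Therefore
\[
h_2=\sum_{i\geq0}(P+2\zeta\zeta'/v)^{i+1}(B+2\eta\eta'/v)^i(u-G/v)^{-2i-2},
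\]
and $R$ is the expectation of the part of $h_2$ of degree $2k$.

Write $j=g-1$, so that $k=2j+1$. A monomial contributing to $R$ has exactly $k$ factors among $P,B,\eta\eta',\zeta\zeta'$. It comes either from the term $i=j$ without $G$, or from the term $i=j-1$ with $G^2$. Taking the expectation in the odd variables gives
\[
R=\Bigl\langle u^{-2j-2}\Bigl(P^{j+1}B^j-\frac{2(j+1)P^jB^j+2jP^{j+1}B^{j-1}}v+\frac{2jP^jB^{j-1}}{v^2}\Bigr)\Bigr\rangle .
\]
The last coefficient arises as $4j(j+1)-2\binom{2j+1}2=2j$.

Let $c_{s,e}$ be the coefficient of $Q^s$ in $(1-Q)^{-2j-2}(1+Q)^{-e}$. By homogeneity in $1-A$ and $Q$,
\[
\langle P^sB^qu^{-2j-2}v^{-e}\rangle=s!\,c_{s,e}\,\frac{(2j+1+e+s+q)!}{(2j+1+e+s)!}.
\]
Hence
\[
R=\frac{j!\,(4j+2)!}{(3j+3)!}\Bigl(3(j+1)^2(c_{j+1,0}-2c_{j,1})-2j(j+1)c_{j+1,1}+2jc_{j,2}\Bigr).
\]
We have $c_{j+1,0}=c_{j+1,1}+c_{j,1}$. Differentiating $(1-Q)^{-2j-2}(1+Q)^{-1}$ and multiplying by $1-Q$ gives $2c_{j,2}=(j+1)(3c_{j,1}-c_{j+1,1})$. So the expression in large parentheses equals $3(j+1)(c_{j+1,1}-c_{j,1})$. The difference $c_{j+1,1}-c_{j,1}$ is the coefficient of $Q^g$ in $(1-Q)^{1-2g}(1+Q)^{-1}$. This is the sum in (\ref{ag}), and it is non-negative. We conclude that there are $|R|/2=(4g-2)a_g$ pointed curves with one face.

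\subsection{Symmetries}
A curve $f$ with one face has no non-trivial automorphisms. Indeed, the stabilizer of a double crossing in $\Aut(f)$ is trivial \cite[Section 5.3]{tu}, and $\Aut(f)$ acts freely on the edges. So this cyclic group acts freely on a regular neighborhood of the curve. The boundary of the quotient is connected, hence null-homologous, and it lifts to $|\Aut(f)|$ circles. Thus $\Aut(f)=1$. Each curve therefore gives $2k=4g-2$ pointed curves, which proves (\ref{ag}).

Suppose now that $f$ is homeomorphic to its reverse. By the previous paragraph, its ribbon graph has exactly one automorphism $\iota$ reversing the direction, and $\iota^2=1$. Extend $\iota$ to the surface by a half-turn of the face. On the parametrizing circle, $\iota$ acts as a reflection with two fixed points. At a fixed crossing it is a half-turn and preserves both branches. So the fixed points of $\iota$ on the surface are the center of the face together with either two midpoints of edges or one crossing. By the Riemann--Hurwitz formula their number is even. Hence the second case occurs, and the quotient surface has genus $h=g/2$.

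The quotient of $f$ is a generic curve of genus $h$ with one face. It has no direction and has a marked edge, the one containing a branch point. As just shown, a reversal cannot fix the midpoint of an edge. So such marked curves have no symmetries, and their number is $(4h-2)a_h/2$.

Conversely, take such a marked curve. Its surface has $4^h$ double coverings branched at the center of the face and the midpoint of the marked edge. The curve, cut at this midpoint, has two lifts in each covering. They join into one closed curve which crosses itself transversally over the branch point. This curve has one face and is reversed by the deck transformation. Since $\iota$ is unique, the two constructions are mutually inverse.

Thus the number of reversible curves is $4^h(2h-1)a_h=2^g(g-1)a_{g/2}$ for even $g$, and $0$ for odd $g$. Counting the orbits of reversal gives (\ref{bg}). This completes the proof of Theorem \ref{one}. \qed

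\end{document}
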